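\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\kk}{\mathbf k}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\rr}{\mathfrak r}
\newcommand{\bA}{\bar A}
\newcommand{\bI}{\bar I}
\newcommand{\bJ}{\bar J}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{Rem}[thm]{Remark}

\begin{document}

\title{Ideals of prime Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field of characteristic different from $2$ we construct a prime special Jordan algebra with a non-zero ideal which is the sum of its own nilpotent ideals. This answers in the negative Slin'ko's question whether ideals of semiprime Jordan rings are semiprime, and shows that the prime radical of Jordan algebras is not a Kurosh--Amitsur radical. We also prove that an ideal of a semiprime Jordan PI-algebra has no non-zero trivial ideals.
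\end{abstract}

\maketitle

\section{Introduction}

The lower nil radical goes back to the work of R.~Baer in the 1940s. One factors out the nilpotent ideals of a ring $R$ and repeats this, transfinitely if necessary, until none are left. The kernel $\B(R)$ of the resulting map, also called the {\it prime radical}, is the smallest ideal with semiprime quotient. For every ideal $I$ of an associative ring $R$ one has
\begin{equation}\label{heredity}
\B(I)=I\cap \B(R),
\end{equation}
and in particular ideals of semiprime rings are semiprime. Behind this stands Andrunakievich's lemma: if $M$ is an ideal of $I$, then the cube of the ideal of $R$ generated by $M$ lies in $M$. Formula \eqref{heredity} remains true for alternative rings, see \cite{ZSSS}.

A {\it Jordan algebra} is a commutative algebra with the identity $(a^2\circ b)\circ a=a^2\circ(b\circ a)$. An associative algebra $A$ with the product $a\circ b=\frac12(ab+ba)$ is a Jordan algebra $A^+$, and subalgebras of such algebras are called {\it special}. The role of $aba$ is played by
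$$
U_ab=2a\circ(a\circ b)-a^2\circ b.
$$
Following C.~Tsai \cite{Ts}, a Jordan algebra $J$ is called {\it prime} if $U_CC'\neq0$ for all non-zero ideals $C,C'$, and {\it semiprime} if $U_CC\neq 0$ for all non-zero ideals $C$. The latter means that $J$ has no non-zero nilpotent ideals. Some authors require only the absence of non-zero {\it trivial} ideals, those with $C\circ C=0$; we call such algebras {\it weakly semiprime}. Either notion defines a prime radical $\B(J)$. In the Dniester Notebook \cite{DN} A.~M.~Slin'ko asked whether every ideal of a semiprime Jordan ring is semiprime. This is what is needed for $\B$ to be a radical in the sense of Kurosh and Amitsur.

Several results point towards a positive answer. In \cite{Sl} Slin'ko proved that an ideal $M$ of an ideal $I$ of $J$ is an ideal of $J$ whenever $I/M$ is semiprime. Andrunakievich's lemma itself fails for Jordan algebras, see the introduction to \cite{ACM}, but substitutes for it were studied in \cite{Me}, \cite{Sk1} and \cite{Be}. Its best known consequence survives: a minimal ideal is simple or trivial, see \cite{Me}, \cite{Sk1}, \cite{AC}. In \cite{Mc} K.~McCrimmon showed that primeness passes to ideals when $J$ is {\it non-degenerate}, that is, when $U_a\neq0$ for all $a\neq 0$. The difficulty therefore lies with degenerate prime algebras. The first of these was found by S.~V.~Pchelintsev \cite{Pc}, and others were obtained from superalgebras in \cite{MZ}, \cite{Sh} and \cite{Sk2}. We know of no earlier example of a Jordan algebra without nilpotent ideals in which some ideal has a non-zero trivial ideal.

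In this paper we construct such an example over every field of characteristic different from $2$. The algebra $J$ is prime and special, and it has an ideal $I\supset J\circ J$ which is the sum of its own nilpotent ideals and is not even weakly semiprime (Theorem~\ref{main}). So Slin'ko's question has a negative answer under either definition, \eqref{heredity} fails, and $\B$ is not a Kurosh--Amitsur radical. We then show that two features of the example are forced. If an ideal $I$ of any prime Jordan algebra has two non-zero ideals with zero product, then $U_II$ is special and is not a PI-algebra (Theorem~\ref{converse}).

The example is built from the free product of a Grassmann algebra $\Lambda(V)$ and a polynomial algebra $\kk[m]$. Two successive multiplications by elements of $V$ behave like a derivation. This mechanism is familiar from Kantor doubles \cite{KM} and from the constructions in \cite{MZ} and \cite{Sk2}, but here the coefficients do not commute. Elements of $I$ then resemble differential operators whose order is bounded in terms of their degree in $m$, while $\Lambda(V)$ supplies operators of every order. In Section~\ref{section-free} we use this to impose the relation $mIm=0$ without putting $m$ into the prime radical. For Theorem~\ref{converse} the main tool is the tensor product of two special modules.

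\section{Jordan algebras and their special modules}\label{section-jordan}

Throughout, $\kk$ is a field of characteristic different from $2$, and Jordan algebras need not be unital. A product of subspaces means the span of the products of their elements. We refer to \cite{Ja}, \cite{Lo} and \cite{ZSSS} for the facts collected in this section.

In a Jordan algebra $J$ put $L_ab=a\circ b$, $D_{a,b}=[L_a,L_b]$ and
$$
\{a,b,c\}=(a\circ b)\circ c+(c\circ b)\circ a-(a\circ c)\circ b=U_{a,c}b=V_{a,b}c.
$$
Then $U_a=U_{a,a}$, $V_{a,b}=L_{a\circ b}+D_{a,b}$, and $D_{a,b}$ is a derivation. The following identities hold in every Jordan algebra:
\begin{gather}
L_aL_bL_c+L_cL_bL_a+L_{(a\circ c)\circ b}=L_aL_{b\circ c}+L_bL_{c\circ a}+L_cL_{a\circ b},\label{LLL}\\
D_{a\circ b,c}+D_{b\circ c,a}+D_{c\circ a,b}=0,\label{DDD}\\
e\circ\{a,b,c\}=\{e\circ a,b,c\}-\{a,e\circ b,c\}+\{a,b,e\circ c\},\label{structure}\\
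U_cU_{a,b}=2V_{c,a}V_{c,b}-V_{U_ca,b}.\label{UU}
\end{gather}
The last one is JP13 of \cite{Lo} in our normalization. Taking $b=1$ in the unital hull gives
\begin{equation}\label{UL}
U_cL_a=2(L_{c\circ a}+D_{c,a})L_c-L_{U_ca}.
\end{equation}
By \eqref{structure}, if $C$ and $C'$ are ideals then so is $U_CC'$. Clearly $C\circ C'=0$ implies $U_CC'=0$.

\begin{lem}\label{basic}
\begin{enumerate}
\item If $J$ is prime, $N$ is a non-zero ideal and $U_Na=0$, then $a=0$.
\item If $J$ is semiprime and $a\neq0$, then $a$ has non-zero image in a prime quotient of $J$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By \eqref{structure} the elements killed by $U_N$ form an ideal $C$, and $U_NC=0$.

(2) This is the usual argument, see \cite{Ts}. Put $a_0=a$ and choose $0\neq a_{i+1}\in U_{C_i}C_i$, where $C_i$ is the ideal generated by $a_i$. Factor out an ideal maximal among those containing no $a_i$. In the quotient every non-zero ideal contains $a_i$ for all large $i$, so the quotient is prime.
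\end{proof}

A module $W$ over a Jordan algebra $K$ is {\it special} if all $U_k$, $k\in K$, act on it by zero. Equivalently, $\sigma(k)=2L_k$ defines a homomorphism $K\to\operatorname{End}(W)^+$. On the tensor product of two special modules $k$ acts as $L_k\otimes1+1\otimes L_k$. Every such $\sigma$ factors through the canonical map $K\to S(K)$ to the special universal envelope, and $K$ is special if and only if this map is injective. Derivations of $K$ extend to $S(K)$.

Let $*$ be the involution of the free associative algebra $\kk\langle x,y,z\rangle$ which fixes the generators. An element $g$ is {\it reversible} if $g^*=g$. Denote by $\F_n$ the span of the words of degree $1$ in $z$ and of total degree $n$ in $x,y$.

\begin{thm}[Cohn and Macdonald, see {\cite[Chapter I]{Ja}}]\label{macdonald}
Every reversible $g\in\F_n$ is the image of a unique element of degree $1$ in $z$ of the free Jordan algebra on $x,y,z$.
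\end{thm}

Thus $g(a,b;c)$ makes sense for elements $a,b,c$ of any Jordan algebra. Finally, a Jordan algebra is a {\it PI-algebra} if it satisfies an identity whose image in the free associative algebra is non-zero.

\section{A free product with the Grassmann algebra}\label{section-free}

Let $p$ be the characteristic of $\kk$ if it is positive, and $p=2$ otherwise. For $j\geq1$ define integers recursively by
\begin{equation}\label{numbers}
\nu_j=\sum_{i=1}^{j-1}2^{j-i+1}n_i,\qquad r_j=\nu_j+2^j,\qquad n_j=\sum_{i=1}^{4^{j-1}}p^{\,r_j+i}.
\end{equation}
Let $V=\bigoplus_{j\geq1}V_j$ with $\dim V_j=2n_j$. Let $\Lambda$ be the Grassmann algebra of $V$, let $\varepsilon:\Lambda\to\kk$ be its augmentation, and let $\omega_j\in\Lambda$ be the product of the elements of a basis of $V_j$.

Consider the free product of unital associative algebras
$$
A=\Lambda*\kk[m]=\bigoplus_{d\geq0}A_d,
$$
graded by the degree in $m$. The map $\lambda_0\otimes\dots\otimes\lambda_d\mapsto\lambda_0m\lambda_1m\cdots m\lambda_d$ identifies $\Lambda^{\otimes(d+1)}$ with $A_d$. Let $I$ be the smallest subspace of $A$ such that
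$$
m\in I,\qquad II\subset I,\qquad V\circ I\subset I.
$$
Since $V\circ V=0$, the space $J=V\oplus I$ is a subalgebra of $A^+$, and $I$ is an ideal of $J$ containing $J\circ J$.

We define {\it terms} inductively: $m$ is a term, and if $u,u'$ are terms and $v$ lies in some $V_i$, then $uu'$ and $v\circ u$ are terms. The vectors $v$ used to build a term are its {\it letters}; their number, counted with repetitions, is the degree $|u|$ of the term in $V$. The terms span $I$, so $I$ is a graded subspace of $A$.

Let $\rr$ be the ideal of $A$ generated by $m^2$ and $mIm$. Our goal in this section is to show that $\rr$ contains none of the Zimin words
\begin{equation}\label{zimin}
w_0=m,\qquad w_j=w_{j-1}\,\omega_j\,w_{j-1}.
\end{equation}

Fix $N\geq1$ and put $d=2^N$. We call the integers $1,\dots,d-1$ {\it places}. The {\it level} $\ell(\tau)$ of a place $\tau$ is the number $j$ such that $\tau$ is an odd multiple of $2^{j-1}$. Then
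$$
w_N=m\,\omega_{\ell(1)}\,m\,\omega_{\ell(2)}\,m\cdots m\,\omega_{\ell(d-1)}\,m.
$$
For $j\leq N$ a {\it $j$-block} is the set of places lying strictly between two consecutive multiples of $2^j$. It contains one place of level $j$, its {\it centre}, and $2^{j-i}$ places of each level $i<j$. An {\it interval} is a non-empty set $T=[a,b]$ of consecutive places. It has a unique place of maximal level, which we call its {\it top}. We write $\ell(T)$ for the level of the top. The interval $T$ lies in one $j$-block for each $j$ with $\ell(T)\leq j\leq N$. A place of level $j$ is the top of exactly $4^{j-1}$ intervals.

For each place $\mu$ take a copy $V^\mu$ of $V_{\ell(\mu)}$, and let $G$ be the Grassmann algebra of $\bigoplus_\mu V^\mu$. For each place $\tau$ define a homomorphism $\xi_\tau:\Lambda\to G$ as follows. If $\tau$ lies in a $j$-block with centre $\mu$, then $\xi_\tau$ identifies $V_j$ with $V^\mu$. If $\tau$ lies in no $j$-block, or if $j>N$, then $\xi_\tau(V_j)=0$. Let $s_1,\dots,s_{d-1}$ be central variables. For an interval $T=[a,b]$ define a linear map $\theta_T:A_{b-a}\to G\otimes\kk[s_a,\dots,s_b]$ by
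$$
\theta_T(\lambda_am\lambda_{a+1}m\cdots m\lambda_b)=\xi_a(\lambda_a)\cdots\xi_b(\lambda_b)\,s_a^{|\lambda_a|}\cdots s_b^{|\lambda_b|},
$$
where the $\lambda_\tau\in\Lambda$ are homogeneous. Directly from the definition,
\begin{align}
\theta_{[a,b]}(uu')&=\theta_{[a,c]}(u)\,\theta_{[c,b]}(u'), &&u\in A_{c-a},\ u'\in A_{b-c},\label{theta-product}\\
\theta_{[a,b]}(v\circ u)&=\tfrac12\bigl(\xi_a(v)s_a+(-1)^{|u|}\xi_b(v)s_b\bigr)\,\theta_{[a,b]}(u), &&v\in V,\ u\in A_{b-a}\text{ a term}.\label{theta-circle}
\end{align}
Let $R_T$ be the unital algebra generated by the differences $s_\tau^2-s_{\tau'}^2$ with $\tau,\tau'\in T$. Let $\cO_T^i$ be the $R_T$-module spanned by the monomials of degree at most $i$ in the variables $s_\tau$, $\tau\in T$. Then $\cO_T^i\cO_T^{i'}\subset\cO_T^{i+i'}$.

\begin{lem}\label{order}
Let $T=[a,b]$ and $j=\ell(T)$. Then $\theta_T(I\cap A_{b-a})\subset G\otimes\cO_T^{2r_j-1}$.
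\end{lem}
\begin{proof}
Call a letter $v\in V_i$ {\it low} if $i<j$ and {\it high} otherwise. For a high letter $\xi_\tau(v)$ does not depend on $\tau\in T$. We claim that if $T'=[a',b']\subset T$ and $u$ is a term of degree $e=b'-a'$ in $m$ with $\nu$ low letters, then
\begin{equation}\label{claim}
\theta_{T'}(u)\in G\otimes\cO_T^{2\nu+2e-1}.
\end{equation}

We use induction on $e$. Write $u=v_n\circ(\cdots\circ(v_1\circ u_0))$, where $n\geq0$ and $u_0$ is either $m$ or a product of two terms. Suppose that $\nu'$ of the letters $v_1,\dots,v_n$ are low. Then
$$
\theta_{T'}(u_0)\in G\otimes\cO_T^{2(\nu-\nu')+2e-2}.
$$
Indeed, $\theta_{T'}(m)=1$, and for a product this follows from \eqref{theta-product} and the induction hypothesis. By \eqref{theta-circle}, each low letter among the $v_i$ contributes a factor from $G\otimes\cO_T^1$. The high letters form at most $\nu'+1$ runs of consecutive letters. A run contributes an element of $G$ times a product of factors $s_{a'}\pm s_{b'}$ whose signs alternate. Since $s_{a'}^2-s_{b'}^2\in R_T$, the contribution of the whole run lies in $G\otimes\cO_T^1$. So the letters $v_1,\dots,v_n$ raise the upper index by at most $2\nu'+1$, and \eqref{claim} follows.

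Now take $T'=T$. If $v$ is low and $\tau\in T$, then $\xi_\tau(v)$ lies in the sum of the spaces $V^\mu$ over the places $\mu$ of level less than $j$ in the $j$-block containing $T$. This sum has dimension $\nu_j$, so $\theta_T(u)=0$ when $\nu>\nu_j$. When $\nu\leq\nu_j$ we have $2\nu+2e-1\leq 2r_j-1$, because $e<2^j$.
\end{proof}

Introduce a central variable $y_T$ for each interval $T$, and set
$$
t_\tau=\sum_{T\ni\tau}y_T.
$$
Let $\pi$ be the $G$-linear map which sends $\prod s_\tau^{2e_\tau}$ to $\prod t_\tau^{e_\tau}$ and kills each monomial in the $s_\tau$ having an odd exponent. For each place $\mu$, of level $j$ say, enumerate the intervals with top $\mu$ as $T_1,\dots,T_{4^{j-1}}$ and put $c_{T_i}=p^{\,r_j+i}$. Thus $c_T\geq r_{\ell(T)}$, and the sum of the $c_T$ over the intervals with top $\mu$ is $n_{\ell(\mu)}$. Put
$$
Y=\prod_Ty_T^{c_T}.
$$

\begin{prop}\label{survive}
For every $N\geq1$ we have $w_N\notin\rr$.
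\end{prop}
\begin{proof}
Define a linear map $\Phi:A_d\to G$ by
$$
\Phi(\lambda\, mum\,\lambda')=\varepsilon(\lambda)\varepsilon(\lambda')\cdot\bigl(\text{the coefficient of $Y$ in }\pi\theta_{[1,d-1]}(u)\bigr),
$$
where $\lambda,\lambda'\in\Lambda$ and $u\in A_{d-2}$.

The ideal $\rr$ is graded. The space $\rr\cap A_d$ is spanned by the elements $f\,mum\,f'$, where $T=[a,b]$ is an interval, $f\in A_{a-1}$, $f'\in A_{d-b-1}$, and either $u\in I\cap A_{b-a}$, or $a=b$ and $u=1$. The value of $\Phi$ on such an element is the coefficient of $Y$ in
$$
\pi\bigl(F\,\theta_T(u)\,F'\bigr)=\pi(F)\,\pi(\theta_T(u))\,\pi(F'),
$$
where $F$ involves only the $s_\tau$ with $\tau<a$, and $F'$ only those with $\tau>b$. The variable $y_T$ does not occur in $t_\tau$ for $\tau\notin T$, nor in $t_\tau-t_{\tau'}$ for $\tau,\tau'\in T$. Hence it does not occur in $\pi(F)$, $\pi(F')$ or $\pi(R_T)$. By Lemma~\ref{order} the displayed polynomial has degree less than $r_{\ell(T)}$ in $y_T$; for $u=1$ this is obvious. So it does not contain $Y$, and $\Phi(\rr\cap A_d)=0$.

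On the other hand, $\Phi(w_N)$ is the product $\prod_\tau\xi_\tau(\omega_{\ell(\tau)})$ multiplied by the coefficient of $Y$ in $\prod_\tau t_\tau^{n_{\ell(\tau)}}$. The first factor is non-zero because $\xi_\tau$ identifies $V_{\ell(\tau)}$ with $V^\tau$. The second is non-zero by Lemma~\ref{coefficient}.
\end{proof}

\section{A prime Jordan algebra with a non-semiprime ideal}\label{section-example}

By Proposition~\ref{survive} and Zorn's lemma there is an ideal $\mathfrak p\supset\rr$ of $A$ which is maximal among the ideals containing no $w_j$. Let $\bA=A/\mathfrak p$, and let $\bI\subset\bJ$ be the images of $I\subset J$. We keep the notation $m,V,\Lambda$ for their images; note that $m\neq0$. By \eqref{zimin} a non-zero ideal of $\bA$ contains $w_j$ for all large $j$, and so does the product of two such ideals. Hence $\bA$ is a prime associative algebra. We are going to deduce that $\bJ$ is prime.

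In this section powers of subspaces refer to the associative product. Let $\Lambda_0$ be the image of the even part of the Grassmann algebra, so that $\Lambda=\Lambda_0+\Lambda_0V$. For $v,v'\in V$ and $u\in\bA$ we have
$$
vv'u-uvv'=2D_{v,v'}u.
$$
Call a subspace $Z\subset\bI$ {\it invariant} if it is an ideal of the associative algebra $\bI$ and $D_{V,V}Z\subset Z$. In that case $\Lambda_0Z=Z\Lambda_0$. The space $\bI$ is invariant, and so is a product of invariant subspaces.

\begin{lem}\label{absorb}
We have $\bI V\bI+\bI^2V+V\bI^2\subset\bI$ and $\bA\bI^2+\bI^2\bA\subset\Lambda_0\bI$.
\end{lem}
\begin{proof}
The first inclusion follows from the formulas
\begin{gather*}
uvu'=u(v\circ u')+(v\circ u)u'-v\circ(uu'),\\
uu'v=2u(v\circ u')-uvu',\qquad vuu'=2(v\circ u)u'-uvu'.
\end{gather*}
It gives $\bI\Lambda\bI\subset\Lambda_0\bI$, so $m\Lambda\bI^2\subset\Lambda\bI^2$ and $\Lambda\bI^2$ is a left ideal of $\bA$. Therefore $\bA\bI^2=\Lambda_0(\bI^2+V\bI^2)\subset\Lambda_0\bI$. The case of $\bI^2\bA$ is symmetric.
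\end{proof}

\begin{lem}\label{weak}
If $C$ is an ideal of $\bJ$ and $C\circ C=0$, then $C=0$.
\end{lem}
\begin{proof}
Let $c,c'\in C$ and $a\in\bJ$. Then $cc'=-c'c$ and $cc'a-acc'=2D_{c,c'}a=0$. Since $1$ and $\bJ$ generate $\bA$, the element $cc'$ is central. Its square is $-c^2c'^2=0$, and $\bA$ is prime, so $cc'=0$. The relation $ca=2c\circ a-ac$ gives $C\bA=\bA C$. Hence $C\bA C=0$ and $C=0$.
\end{proof}

\begin{lem}\label{invariant}
\begin{enumerate}
\item Every non-zero ideal $C$ of $\bJ$ contains a non-zero invariant subspace.
\item If $Z$ and $Z'$ are non-zero invariant subspaces, then $ZZ'\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The ideal $C_0=C\cap\bI$ contains $C\circ C$. Applying Lemma~\ref{weak} twice we get $C_0\circ C_0\neq0$. The associative ideal $Z$ of $\bI$ generated by $C_0\circ C_0$ is invariant. That $Z\subset C$ follows by Herstein's computation \cite{He}. For $c\in C_0$ and $u,u'\in\bI$ we have
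$$
c^2u-uc^2=2c\circ(cu-uc),\qquad c^2u+uc^2=2c^2\circ u.
$$
So $c^2u$ and $uc^2$ lie in $C$, and then so does $u'c^2u=2u'\circ(c^2u)-c^2(uu')$.

(2) By Lemma~\ref{weak} we have $\bI^2\neq0$. The left ideal $\bA\bI^2$ of the prime algebra $\bA$ is therefore not nilpotent. By Lemma~\ref{absorb} its fourth power lies in $\Lambda_0\bI^4$, so $\bI^4\neq0$. Using primeness and Lemma~\ref{absorb} again, we obtain
$$
0\neq Z\bA\bI^4\bA Z'\subset Z(\Lambda_0\bI)(\Lambda_0\bI)Z'\subset\Lambda_0ZZ'.
$$
Thus $ZZ'\neq0$.
\end{proof}

\begin{thm}\label{main}
The special Jordan algebra $\bJ$ is prime. Its ideal $\bI$ contains $\bJ\circ\bJ$, has a non-zero trivial ideal, and is the sum of its own nilpotent ideals.
\end{thm}
\begin{proof}
Suppose that $U_CC'=0$ for non-zero ideals $C,C'$ of $\bJ$. Choose non-zero invariant subspaces $Z\subset C$, $Z'\subset C'$ and put $B=ZZ'\subset C\cap C'$. By Lemma~\ref{invariant} no power of $B$ is zero. We have $abc=-cba$ for $a,b,c\in B$. In particular, for $b,c,c'\in B$ the element $b^2$ anticommutes with $c$, $c'$ and $cc'$, which forces $cc'b^2=0$. Thus $ebb'=-eb'b$ for $e\in B^2$ and $b,b'\in B$. Moving $b$ past $b'b''$ in one step and in two steps we get
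$$
-eb'b''b=ebb'b''=eb'b''b.
$$
Hence $B^5=0$, a contradiction. So $\bJ$ is prime.

Let $M$ be the associative ideal of $\bI$ generated by $m$. Then $M\neq0$, and $M^2=0$ because $m^2=0$ and $m\bI m=0$. So $M$ is a trivial ideal of the Jordan algebra $\bI$.

Finally, let $S$ be the sum of all nilpotent ideals of the associative algebra $\bI$. Then $m\in S$ and $SS\subset S$. Let $P$ be one of these ideals, $u\in P$ and $v\in V$. By Lemma~\ref{absorb} we have $\bI^2(v\circ u)\bI^2\subset P$. So the fifth power of the associative ideal of $\bI$ generated by $v\circ u$ lies in $P$, and $v\circ u\in S$. The definition of $I$ now gives $S=\bI$.
\end{proof}

\begin{Cor}\label{radical}
Let $\B$ be defined by means of either semiprime or weakly semiprime quotients. Then
$$
\B(\bJ)=0,\qquad \B(\bI)=\bI\neq0,\qquad \B(\bJ/\bI)=\bJ/\bI.
$$
Hence $\B$ is not a Kurosh--Amitsur radical on the class of Jordan algebras over $\kk$.
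\end{Cor}
\begin{proof}
The first and third equalities are clear. In any non-zero Jordan quotient of $\bI$ some nilpotent associative ideal $P$ has non-zero image. The last power of $P$ with non-zero image gives a trivial ideal of the quotient, so $\B(\bI)=\bI$. Thus the class of algebras equal to their prime radical is not closed under extensions, whereas every Kurosh--Amitsur radical class is.
\end{proof}

\begin{Rem}
The $\kk$-span of a ring ideal is an algebra ideal. So $\bJ$ is prime as a ring, and the answer is negative for Jordan rings as well.
\end{Rem}

\section{Orthogonal ideals and tensor products of special modules}\label{section-PI}

In this section $J$ is an arbitrary prime Jordan algebra, $I$ is an ideal of $J$, and $M,M'$ are non-zero ideals of $I$ with $M\circ M'=0$. Put $K=U_II$, a non-zero ideal of $J$.

Call a subspace $P\subset K$ {\it stable} if it is preserved by $L_K$ and $D_{K,J}$. For a stable $P$ set
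$$
P^+=P+J\circ P,\qquad P^-=\{p\in P\mid J\circ p\subset P\}.
$$

\begin{lem}\label{plusminus}
The spaces $P^+$ and $P^-$ are stable, and
$$
(P^-)^+\subset P,\qquad U_KP^+\subset P,\qquad U_KP\subset P^-.
$$
\end{lem}
\begin{proof}
Let $k\in K$, $a\in J$ and $D\in D_{K,J}$. The commutators $[L_k,L_a]=D_{k,a}$ and $[D,L_a]=L_{Da}$ preserve $P$, since $Da\in K$. This gives the stability of $P^+$ and $P^-$. The first inclusion is clear and the second follows from \eqref{UL}. For the third, \eqref{structure} gives
$a\circ U_kp=2U_{a\circ k,k}\,p-U_k(a\circ p)\in P$ for $p\in P$.
\end{proof}

\begin{lem}\label{transfer}
Let $P$ and $Q$ be stable. If $P^+\circ Q=0$, then $P\circ Q^+=0$.
\end{lem}
\begin{proof}
Since $P^+$ and $Q$ are ideals of $K$, we have $\{P^+,Q,K\}=\{Q,P^+,K\}=0$. For $p\in P$, $q\in Q$, $k\in K$ and $a\in J$ identity \eqref{structure} gives
\begin{align*}
\{p,a\circ q,k\}&=\{a\circ p,q,k\}+\{p,q,a\circ k\}-a\circ\{p,q,k\}=0,\\
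\{a\circ q,p,k\}&=a\circ\{q,p,k\}+\{q,a\circ p,k\}-\{q,p,a\circ k\}=0.
\end{align*}
Hence for $q'\in Q^+$ we have $2(p\circ q')\circ k=\{p,q',k\}+\{q',p,k\}=0$ for all $k\in K$. So $U_K(p\circ q')=0$, and $p\circ q'=0$ by Lemma~\ref{basic}.
\end{proof}

\begin{Cor}\label{nonzero}
If $P\neq0$ is stable and $N\subset K$ is a non-zero ideal of $J$, then $P\circ N\neq0$.
\end{Cor}
\begin{proof}
Suppose that $P\circ N=0$. Since $N^+=N$, Lemma~\ref{transfer} shows that $N$ annihilates $P^+$, $P^{++}$, and so on. The union of these spaces is a non-zero ideal of $J$, which contradicts primeness.
\end{proof}

\begin{lem}\label{tensor}
Every non-zero ideal $N\subset K$ of $J$ contains stable subspaces $P'\subset P$ and $Q'\subset Q$ such that
\begin{equation}\label{quadruple}
U_KP\subset P',\qquad U_KQ\subset Q',\qquad P'\circ Q=P\circ Q'=0,\qquad P\circ Q\neq0.
\end{equation}
For any such subspaces
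\begin{equation}\label{leibniz}
k\circ(p\circ q)=(k\circ p)\circ q+p\circ(k\circ q),\qquad k\in K,\ p\in P,\ q\in Q.
\end{equation}
Thus $P\circ Q$ is stable, and it is a quotient of the tensor product of the special $K$-modules $P/P'$ and $Q/Q'$.
\end{lem}
\begin{proof}
Since $K\subset I\circ I$, identity \eqref{DDD} gives $D_{K,J}\subset D_{I,I}$. Hence $P=M\cap N$ and $Q_0=M'\cap N$ are stable. They contain $U_NM$ and $U_NM'$, so they are non-zero by Lemma~\ref{basic}. Put $Q_{i+1}=Q_i^+$. The union of the $Q_i$ is an ideal of $J$ contained in $N$. By Corollary~\ref{nonzero} there is a least $s$ with $P\circ Q_s\neq0$, and $s\geq1$. Take $P'=P^-$, $Q=Q_s$ and $Q'=Q_{s-1}$. As $(P')^+\circ Q'=0$, Lemma~\ref{transfer} gives $P'\circ Q=0$. The inclusions in \eqref{quadruple} come from Lemma~\ref{plusminus}.

For $k,l\in K$, $p\in P$ and $q\in Q$, identity \eqref{UU} gives
$$
U_l\{p,k,q\}=2\{l,p,U_{l,k}q\}-\{U_lp,q,k\}\in\{K,P,Q'\}+\{P',Q,K\}=0.
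$$
By Lemma~\ref{basic} we get $\{p,k,q\}=0$, which is \eqref{leibniz}.
\end{proof}

To return from stable subspaces to ideals of $J$ we use inner derivations, as is done for minimal ideals in \cite{NM}.

\begin{lem}\label{derivations}
A non-zero stable subspace $Z$ preserved by $D_{J,J}$ contains a non-zero ideal of $J$.
\end{lem}
\begin{proof}
Let $a,b,c\in J$. By \eqref{LLL} the operator $L_aL_bL_c+L_cL_bL_a$ maps $Z$ into $Z^{++}$. The operator
$$
L_aL_bL_c-L_cL_bL_a=D_{a,b}L_c+L_bD_{a,c}+D_{b,c}L_a
$$
maps $Z$ into $Z^+$, because $D_{J,J}$ preserves $Z^+$. So $Z^{++}$ is an ideal of $J$. The ideal $U_K(U_KZ^{++})$ is non-zero by primeness, and it lies in $Z$ by Lemma~\ref{plusminus}.
\end{proof}

\begin{prop}\label{special}
The algebra $K$ is special.
\end{prop}
\begin{proof}
The kernel of $K\to S(K)$ is an ideal of $K$ preserved by all derivations of $K$. If it is non-zero, then it contains a non-zero ideal $N$ of $J$ by Lemma~\ref{derivations}. Take $P,Q$ as in Lemma~\ref{tensor}. The ideal $N$ acts by zero on every special $K$-module, so $N\circ(P\circ Q)=0$ by \eqref{leibniz}. This contradicts Corollary~\ref{nonzero}.
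\end{proof}

We turn to polynomial identities. Fix an infinite field $E\supset\kk$ and denote extension of scalars by the subscript $E$. Relations \eqref{quadruple} and \eqref{leibniz} persist under this extension. For $t\in\{x,y\}$ define $\partial_t:\F_n\to\F_{n-1}$ on words by $\partial_t(uztw)=uzw$, sending to zero the words in which $z$ is not followed by $t$. For $h\in\F_n$ let $zh^{\rm l}$ be the part of $h$ whose words begin with $z$, and $h^{\rm r}z$ the part whose words end with $z$.

Let $P,P',Q,Q'$ be as in Lemma~\ref{tensor} and let $a,b\in K_E$. Letting $x$ and $y$ act as $2L_a$ and $2L_b$ makes $P_E/P'_E$ and $Q_E/Q'_E$ left $\kk\langle x,y\rangle$-modules. For $p\in P_E$ and $q\in Q_E$ define $h\langle p,q\rangle\in K_E$, linearly in $h\in\F_n$, by
$$
(uzw)\langle p,q\rangle=(u\cdot p)\circ(w^*\cdot q).
$$
This is well defined by \eqref{quadruple}.

\begin{lem}\label{evaluation}
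Let $g\in\F_n$ be reversible. Then
\begin{enumerate}
\item $g(a,b;p\circ q)=g\langle p,q\rangle$;
\item the coefficient of $\lambda$ in $g(a+\lambda q,b;p)$ is $2(\partial_xg)\langle p,q\rangle$, and the coefficient of $\lambda$ in $g(a,b+\lambda q;p)$ is $2(\partial_yg)\langle p,q\rangle$.
\end{enumerate}
\end{lem}
\begin{proof}
Both statements hold for $g=z$. By Theorem~\ref{macdonald} it suffices to pass from $g$ to $f\circ g$, where $f$ is a Jordan monomial in $x,y$. The modules are special, so $f$ acts on them as $2L_{f(a,b)}$. Since $f^*=f$, formula \eqref{leibniz} gives
\begin{equation}\label{step}
(f\circ h)\langle p,q\rangle=f(a,b)\circ h\langle p,q\rangle\qquad\text{for all }h.
\end{equation}
This proves (1).

For (2) we treat the variable $x$. Write $f=f'x+f''y$. The formulas $(f\circ g)^{\rm r}=\frac12fg^{\rm r}$ and $(f_1\circ f_2)'=\frac12(f_1f_2'+f_2f_1')$ give two facts by induction. First, $g(a,b;p)\equiv g^{\rm r}\cdot p$ modulo $P'_E$. Second, the coefficient of $\lambda$ in $f(a+\lambda q,b)$ is congruent to $f'\cdot q$ modulo $Q'_E$. So if (2) holds for $g$, then the coefficient of $\lambda$ in $(f\circ g)(a+\lambda q,b;p)$ is
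$$
2f(a,b)\circ(\partial_xg)\langle p,q\rangle+(g^{\rm r}\cdot p)\circ(f'\cdot q).
$$
On the other hand $f=f^*=x(f')^*+y(f'')^*$, whence
$$
\partial_x(f\circ g)=f\circ\partial_xg+\tfrac12\,g^{\rm r}z(f')^*.
$$
Together with \eqref{step} this gives (2) for $f\circ g$.
\end{proof}

We say that a reversible $g\in\F_n$ {\it kills} a subspace $Z\subset K$ if $g(a,b;c)=0$ for all $a,b\in K_E$ and $c\in Z_E$.

\begin{lem}\label{kills}
If $g$ kills a non-zero stable subspace, then it kills a non-zero ideal of $J$ contained in $K$.
\end{lem}
\begin{proof}
Let $Z$ be the sum of all stable subspaces killed by $g$, and let $D\in D_{J,J}$. The space $Z+DZ$ is stable, because $[D,L_k]=L_{Dk}$ and $[D,D_{k,e}]=D_{Dk,e}+D_{k,De}$. For $c\in Z$ the difference $Dg(a,b;c)-g(a,b;Dc)$ is the coefficient of $\lambda$ in $g(a+\lambda Da,b+\lambda Db;c)$. This coefficient is zero since $E$ is infinite. So $g$ kills $Z+DZ$, whence $DZ\subset Z$, and Lemma~\ref{derivations} applies.
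\end{proof}

\begin{thm}\label{converse}
Let $I$ be an ideal of a prime Jordan algebra $J$. Suppose that $I$ has two non-zero ideals with zero product. Then $U_II$ is special and is not a PI-algebra.
\end{thm}
\begin{proof}
The algebra $K=U_II$ is special by Proposition~\ref{special}. Suppose that it is a PI-algebra. The value of a Jordan polynomial on $K$ depends only on its associative image. So the usual linearization yields a multilinear identity of $K$, and hence of $K_E$, with non-zero associative image. Substitute $xy^ix$ for its $i$-th variable. We get a non-zero homogeneous Jordan element $f\in\kk\langle x,y\rangle$ which vanishes on $K_E$. Then $f\circ z\neq0$ kills $K$.

Let $n$ be minimal such that some non-zero reversible element of $\F_n$ kills a non-zero stable subspace. Clearly $n\geq1$. Let $\cM$ be the set of reversible elements of $\F_n$ which kill some non-zero stable subspace. We check that $\cM$ satisfies the hypotheses of Lemma~\ref{words}, which gives a contradiction.

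Let $g\in\cM$, and let $h$ be $\partial_xg$ or $\partial_yg$. By Lemma~\ref{kills} the element $g$ kills a non-zero ideal $N\subset K$ of $J$. Choose $P,Q\subset N$ as in Lemma~\ref{tensor}. Apply Lemma~\ref{evaluation}(2), and apply it again with the roles of $P$ and $Q$ interchanged. We obtain
\begin{equation}\label{vanishing}
h\langle p,q\rangle=h^*\langle p,q\rangle=0\qquad\text{for all }a,b\in K_E,\ p\in P_E,\ q\in Q_E.
\end{equation}
By Lemma~\ref{evaluation}(1) the reversible element $h+h^*\in\F_{n-1}$ kills $P\circ Q$. The minimality of $n$ gives $h^*=-h$. For $t\in\{x,y\}$ the element $h_t=h(x,y;tz-zt)\in\F_n$ is then reversible, and by \eqref{vanishing}
$$
h_t\langle p,q\rangle=h\langle t\cdot p,q\rangle-h\langle p,t\cdot q\rangle=0.
$$
So $h_t$ kills $P\circ Q$, and $h_t\in\cM$.
\end{proof}

\begin{Cor}\label{PI}
Every ideal of a semiprime Jordan PI-algebra is weakly semiprime.
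\end{Cor}
\begin{proof}
Let $M\neq0$ be a trivial ideal of an ideal of such an algebra. By Lemma~\ref{basic} it has non-zero image in a prime quotient. This quotient is a PI-algebra, contrary to Theorem~\ref{converse}.
\end{proof}

\begin{Rem}
We do not know whether the word ``weakly'' can be dropped from Corollary~\ref{PI}.
\end{Rem}

\section{Appendix}

Here we prove the two facts about polynomials which were used in Proposition~\ref{survive} and Theorem~\ref{converse}.

\begin{lem}\label{coefficient}
In the notation of Section~\ref{section-free}, the coefficient of $Y$ in $\prod_\tau t_\tau^{n_{\ell(\tau)}}$ is non-zero in $\kk$.
\end{lem}
\begin{proof}
Give $y_T$ the weight $\ell(T)$. If $\tau\in T$, then $\ell(T)\geq\ell(\tau)$, with equality exactly when $\tau$ is the top of $T$. So the component of lowest weight of our polynomial is
$$
\prod_\tau\Bigl(\sum_{T\text{ with top }\tau}y_T\Bigr)^{n_{\ell(\tau)}},
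$$
and $Y$ has this same weight. Different factors involve disjoint sets of variables. It therefore suffices to check, for each $\tau$ and $j=\ell(\tau)$, that $\prod_iy_{T_i}^{p^{r_j+i}}$ occurs in $(\sum_iy_{T_i})^{n_j}$. In characteristic zero this is clear. In characteristic $p$ we have by \eqref{numbers}
$$
\Bigl(\sum_iy_{T_i}\Bigr)^{n_j}=\prod_{i'=1}^{4^{j-1}}\Bigl(\sum_iy_{T_i}^{p^{r_j+i'}}\Bigr).
$$
The required monomial arises exactly once, by the uniqueness of expansions in base $p$.
\end{proof}

\begin{lem}\label{words}
Let $n\geq1$ and let $\cM\subset\F_n$ be a set of reversible elements. Suppose that for every $g\in\cM$ and $h\in\{\partial_xg,\partial_yg\}$ we have $h^*=-h$, and that $h_t=h(x,y;tz-zt)$ lies in $\cM$ for $t=x,y$. Then $\cM$ has no non-zero elements.
\end{lem}
\begin{proof}
Let $g\in\cM$ and write $c(\,\cdot\,)$ for its coefficients. For a letter $t\in\{x,y\}$ and words $u,w$ in $x,y$, the conditions $(\partial_tg)^*=-\partial_tg$ and $g^*=g$ give
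$$
c(uztw)=-c(w^*ztu^*)=-c(utzw).
$$
So moving $z$ by one position changes the sign of the coefficient. Hence for every $g\in\cM$
\begin{equation}\label{ends}
g^{\rm r}=(-1)^ng^{\rm l},\qquad\text{and }g=0\text{ if }g^{\rm l}=0.
\end{equation}

Let $h$ be $\partial_xg$ or $\partial_yg$. We claim that $h=0$. If $n=1$, then $h$ is a multiple of $z$ and the claim follows from $h^*=-h$. Let $n\geq2$. We have $(h_t)^{\rm l}=-th^{\rm l}$ and $(h_t)^{\rm r}=h^{\rm r}t$, so \eqref{ends} applied to $h_t$ gives $h^{\rm r}t=(-1)^{n+1}th^{\rm l}$. Therefore every word of $h^{\rm l}$ ends with $t$. This holds for both $t=x$ and $t=y$, so $h^{\rm l}=0$, and $h_x=0$ by \eqref{ends}. The substitution $z\mapsto xz-zx$ is injective on $\F_{n-1}$, since it is multiplication by a non-zero element in the domain $\kk\langle x,y\rangle\otimes\kk\langle x,y\rangle^{\rm op}$. This proves the claim.

Thus $\partial_xg=\partial_yg=0$. It follows that $g^{\rm l}=0$, and $g=0$ by \eqref{ends}.
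\end{proof}

\end{document}
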